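\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cO}{\mathcal{O}}

\title[Sharp unique continuation from half-spaces]{Sharp unique continuation from half-spaces for higher order Schr\"{o}dinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact range of Lebesgue potentials for which solutions of
$$
i\partial_tu=(-\Delta_x)^mu+V(t,x)u,\quad(t,x)\in[0,1]\times\R^n,\ m\geq2,
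$$
are determined by their values in a half-space. This property holds for all $V\in L^p$ if and only if
$$
p\geq\max\Big\{\frac{n+2m}{2m},\ \frac{2(n-1)}{3m+1}\Big\}.
$$
In particular it holds for scaling critical potentials exactly when $n\leq\frac{6m(m+1)}{m-1}$. The associated Carleman estimate of Kenig--Sogge type, which Huang, Huang and Zheng proved for $n=1$ and left open for $n\geq2$, holds exactly when $n\leq\frac{4m}{m-1}$. For the fourth order equation the two critical dimensions are $36$ and $8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq2$ and $n\geq1$ be integers, and let $I$ be a compact interval. We consider the equation
\begin{equation}\label{eq}
Lu=V(t,x)u\quad\text{in }I\times\R^n,\qquad L=i\partial_t-(-\Delta_x)^m,
\end{equation}
with a complex-valued potential. Scaling singles out the exponents
$$
p_c=\frac{n+2m}{2m},\qquad q_c=\frac{2n+4m}{n}.
$$
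If $V\in L^{p_c}+L^\infty$, the Strichartz estimates show that the Cauchy problem with $L^2$ data is well posed in $C(I;L^2(\R^n))\cap L^{q_c}(I\times\R^n)$. By a \emph{solution} we mean a function in this class that satisfies \eqref{eq} in the sense of distributions.

For $m=1$, Kenig and Sogge \cite{KS} proved a Carleman estimate with linear weights in all dimensions, and used it to continue solutions from half-spaces when $V\in L^{p_c}$. Huang, Huang and Zheng \cite{HHZ} did the same for $m\geq2$ and $n=1$, and raised the problem of higher dimensions. This paper solves that problem, both for the uniqueness property on $I\times\R^n$ and for the Carleman estimate. Each of them is true up to a certain dimension and false beyond it, and the two dimensions are different.

\subsection{$L^p$ unique continuation from half-spaces}\

The exponent that governs uniqueness is
\begin{equation}\label{pstar}
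p_*=\max\Big\{\frac{n+2m}{2m},\ \frac{2(n-1)}{3m+1}\Big\}.
\end{equation}

\begin{theorem}\label{thm1}
Suppose $V\in L^{p_*}(I\times\R^n)+L^\infty(I\times\R^n)$, and $D$ is an open half-space of $\R^{1+n}$ that meets $I\times\R^n$. If a solution $u$ of \eqref{eq} vanishes in $D\cap(I\times\R^n)$, then $u\equiv0$.
\end{theorem}

This covers $V\in L^p$ for every $p\in[p_*,\infty]$. No smaller exponent is admissible.

\begin{theorem}\label{thm2}
Let $I=[0,1]$ and $1\leq p<p_*$. Then the conclusion of Theorem \ref{thm1} fails for some $V\in L^p(I\times\R^n)$. If $p<\frac{2(n-1)}{3m+1}$, there are $V\in L^\infty(I;L^p(\R^n))$ and a non-trivial smooth solution $u$, with all derivatives in $C(I;L^2(\R^n))$, such that $u=0$ for $x_1\leq0$.
\end{theorem}

Now $p_*=p_c$ if and only if $n\leq\frac{6m(m+1)}{m-1}$. In these dimensions Theorem \ref{thm1} reaches the scaling critical class. It implies, for example, that two solutions of the mass critical equation $Lu=\pm|u|^{4m/n}u$ which agree in a half-space are equal. In higher dimensions, starting from $n=37$ when $m=2$, unique continuation fails for some subcritical potentials, although their Cauchy problem is well posed.

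The second order theory gives no hint of such a threshold. The estimate of \cite{KS} was extended to mixed norms by Lee and Seo \cite{LS} and to weighted $L^2$ spaces by Seo \cite{Seo}. Ionescu and Kenig \cite{IK} treated critical potentials on bounded time intervals in every dimension. For the stationary operator $\Delta^m$, the critical class $L^{n/2m}$ suffices for all $n>2m$; see Jeong, Kwon and Lee \cite{JKL} and the references there. For \eqref{eq} with $m,n\geq2$, the closest earlier result we know is due to Huang \cite{H}. It gives continuation across hyperplanes parallel to the time axis when the coefficients are bounded, and it also allows some derivatives of $u$ on the right hand side.

\begin{remark}
The theorem in \cite{HHZ} is stated on the whole space-time, for $u$ with $u,\partial_tu,\Delta^mu\in L^{q_c'}$. Such a function has zero data at $t=-\infty$, so in that class the Strichartz estimates already force $u\equiv0$, in any dimension. This is why we work with arbitrary $L^2$ solutions. Theorem \ref{thm1} applies to global solutions by restriction. The examples of Theorem \ref{thm2} are constructed only on a bounded time interval.
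\end{remark}

The second exponent in \eqref{pstar} has a simple origin. A function that vanishes for $x_1\leq0$ must, roughly speaking, behave like $e^{\lambda x_1}$ with $\lambda\to\infty$ as $x_1\downarrow0$. We shall see that such an increase of $\lambda$ can be sustained by a potential of size about $\lambda^{(3m+1)/2}$ in a tube of radius $\lambda^{-1}$ around the $x_1$-axis. Its $L^p$ norm is small when $(3m+1)p<2(n-1)$.

\subsection{$L^p$ Carleman estimates}\

The estimate proposed in \cite[Remark 3.1]{HHZ} is
\begin{equation}\label{carl}
\big\|e^{\langle(t,x),v\rangle}u\big\|_{L^{q_c}(\R^{1+n})}\leq C\big\|e^{\langle(t,x),v\rangle}Lu\big\|_{L^{q_c'}(\R^{1+n})},\quad u\in C_c^\infty(\R^{1+n}).
\end{equation}

\begin{theorem}\label{thm3}
The estimate \eqref{carl} holds with $C$ independent of $v\in\R^{1+n}$ if and only if $n\leq\frac{4m}{m-1}$.
\end{theorem}

Thus Theorem \ref{thm1} cannot in general be deduced from \eqref{carl}. Our substitute is an estimate on short time intervals with an explicit loss. For $\lambda>0$ and $\beta\in\R$, write
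$$
L_{\lambda,\beta}=e^{\lambda x_1+\beta t}Le^{-\lambda x_1-\beta t}=i\partial_t-a(D_x)-ib(D_x),
$$
where the real polynomials $a$ and $b$ are given by
\begin{equation}\label{symbol}
a+ib=Z^m+i\beta,\qquad Z(\xi)=|\xi|^2-\lambda^2+2i\lambda\xi_1.
\end{equation}

\begin{proposition}\label{prop}
Let $p=p_*$, $q=\frac{2p}{p-1}$ and $\kappa=\max\{0,(m-1)p-m-1\}$. For $\lambda\geq1$ and $0<T\leq1$, define $M=M(\lambda,T)$ by
\begin{equation}\label{M}
M^{2p}=1+\lambda^{n+2m-2mp}(\lambda^{2m}T)^{\kappa/m}.
\end{equation}
Let $\beta\in\R$, let $J=[t_-,t_+]$ have length at most $2T$, and let $f=f_1+f_2$ be a function on $J\times\R^n$ with
$$
[f]:=M\|f_1\|_{L^{q'}}+\|f_2\|_{L^1_tL^2_x}<\infty.
$$
Then $L_{\lambda,\beta}w=f$ has a solution $Gf\in C(J;L^2)$ with $\sup_J\|Gf(t)\|_2\leq C[f]$, and every $w\in C(J;L^2)$ with $L_{\lambda,\beta}w=f$ satisfies
\begin{equation}\label{short}
M^{-1}\|w\|_{L^q(J\times\R^n)}\leq C\big(\|w(t_-)\|_2+\|w(t_+)\|_2+[f]\big).
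\end{equation}
The constant $C$ depends only on $m$ and $n$.
\end{proposition}

The obstacle identified in \cite{HHZ} is that the phase $a$ may be too degenerate for a dispersive estimate. We avoid it by estimating $e^{-ita(D_x)}$, up to time $S$, only on the layer $\{|b|\leq1/S\}$. There the Stein--Tomas theorem for spheres can be used.

To overcome the loss $M$ we use an idea of Wolff \cite{W}: as the linear weight varies, the weighted solution concentrates in many different places, and each of them must carry part of the potential. Here this has to be done in $x_1$ and $t$ together, with time windows as short as $\lambda^{-3m/2}$.

\subsection{Organization and notations}\

In section \ref{sec2} we deduce Theorem \ref{thm1} from Proposition \ref{prop}. In section \ref{sec3} we prove that proposition and Theorem \ref{thm3}. Section \ref{sec4} contains the constructions for Theorem \ref{thm2}.

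We write $x=(x_1,x')$, $r=|x'|$, $D_x=-i\partial_x$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The symbols $\lesssim$ and $\sim$ denote one-sided and two-sided bounds up to constants. A function has \emph{spectrum} in a set if its Fourier transform vanishes almost everywhere outside that set. In sections \ref{sec2} and \ref{sec3}, $p$ and $q$ are as in Proposition \ref{prop}, so that $2<q\leq q_c$ and $\frac1{q'}=\frac1p+\frac1q$.

\section{$L^p$ unique continuation from half-spaces}\label{sec2}

\subsection{A local lower bound for the potential}\

\begin{lemma}\label{roots}
If $Z,z\in\C$ and $|Z^m-z|\leq\eta$, then the distance from $Z$ to the nearest $m$-th root of $z$ is at most $C\min\{\eta^{1/m},\ \eta|z|^{1/m-1},\ \eta|Z|^{1-m}\}$.
\end{lemma}

\begin{proof}
Write $Z^m-z=\prod_j(Z-z_j)$, with $z_1$ nearest to $Z$. The first bound is clear. For $j\neq1$ we have $|Z-z_j|\geq\frac12|z_1-z_j|\gtrsim|z|^{1/m}$, and hence also $|Z|\leq|Z-z_j|+|z|^{1/m}\lesssim|Z-z_j|$. This gives the other two bounds.
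\end{proof}

The next lemma says that a weighted solution cannot stay near a hyperplane for long unless the potential is large there.

\begin{lemma}\label{local}
There is $\epsilon=\epsilon(m,n)>0$ with the following property. Let $\lambda\geq2$, $0<d\leq\lambda/2$, $0<T\leq1$ and $\beta\in\R$ satisfy
\begin{equation}\label{long}
\min\{T^{-1/m},\ T^{-1}|\beta|^{1/m-1}\}\leq\epsilon\lambda d.
\end{equation}
Let $J=[-T,T]$, and suppose $L_{\lambda,\beta}w=(V_1+V_2)w$ in $J\times\R^n$, where $V_1\in L^p$, $T\|V_2\|_\infty\leq\epsilon$ and $e^{d|x_1|}w\in C(J;L^2)\cap L^q$. If
$$
\|w(0)\|_2=1,\qquad\sup_{t\in J}\|e^{d|x_1|}w(t)\|_2\leq50,
$$
then
\begin{equation}\label{cost}
\iint_{J\times\R^n}\langle dx_1\rangle^{-2}|V_1|^p\,dxdt\geq\epsilon M(\lambda,T)^{-2p}.
\end{equation}
\end{lemma}

\begin{proof}
Assume that \eqref{cost} fails, with $\epsilon$ small.

\noindent\textbf{Step 1. $w$ is close to a free solution.}
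Put $N(s)=\|e^{sd|x_1|}w\|_{L^q}$. Let $0\leq s<s'\leq1$ and $R=(s'-s)^{-2}$. Write $V_1=V'+V''$, where $V'$ is the restriction of $V_1$ to $d|x_1|\leq R$. We can divide $J$ into $O(R^2)$ intervals, on each of which $M^2\|V'\|_{L^p}\leq\epsilon^{1/p}$.

On each of these intervals apply \eqref{short} to $e^{\pm sdx_1}w$, with $\lambda\pm sd$ in place of $\lambda$, and absorb the term containing $V'$. Summing $q$-th powers and using $q'\leq q$, we get
$$
N(s)\lesssim RM+M^2\|V''e^{sd|x_1|}w\|_{L^{q'}}.
$$
For $y\geq R$ we have $e^{-(s'-s)y}\leq e^{-\sqrt y}\lesssim\langle y\rangle^{-2/p}$. By H\"{o}lder's inequality,
$$
N(s)\leq CM(s'-s)^{-2}+C\epsilon^{1/p}N(s').
$$
We may assume $C\epsilon^{1/p}\leq\frac18$. Since $N(1)<\infty$, iteration along $s_j=1-2^{-j}$ gives $N(\frac12)\lesssim M$. Hence $M\|V_1w\|_{L^{q'}}\lesssim\epsilon^{1/p}$. Therefore $w_0=w-G((V_1+V_2)w)$ satisfies
\begin{equation}\label{close}
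L_{\lambda,\beta}w_0=0,\qquad\sup_J\|w(t)-w_0(t)\|_2\lesssim\epsilon^{1/p}.
\end{equation}

\noindent\textbf{Step 2. An uncertainty argument.}
Since $|\hat w_0(t,\xi)|=e^{tb(\xi)}|\hat w_0(0,\xi)|$, we have
$$
\|w_0(t)\|_2^2+\|w_0(-t)\|_2^2\geq2\|w_0(0)\|_2^2\geq\tfrac12.
$$
Fix a real even $\eta\in C_c^\infty((-1,1))$ with $\|\eta\|_2=1$. Let $W$ and $W_0$ be the unitary space-time Fourier transforms of $\eta(t/T)w$ and $\eta(t/T)w_0$. Then $\|W_0\|_2\geq\frac12T^{1/2}$, and $\|(\tau+a+ib)W_0\|_2\lesssim T^{-1/2}$ by the equation. So for a large fixed $C$ and
$$
\Sigma=\{(\tau,\xi);\ |Z(\xi)^m+\tau+i\beta|\leq C/T\},
$$
we obtain from \eqref{close} that $\|W\|_{L^2(\Sigma)}\geq\frac14T^{1/2}$.

On the other hand $\im Z=2\lambda\xi_1$. By Lemma \ref{roots} and \eqref{long}, every section of $\Sigma$ with $(\tau,\xi')$ fixed has length $O(\epsilon d)$. The Cauchy--Schwarz inequality in $x_1$ and Plancherel's theorem in $(t,x')$ now give
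$$
\|W\|_{L^2(\Sigma)}^2\lesssim\epsilon d\iint\sup_{\xi_1}|W|^2\,d\tau d\xi'\lesssim\epsilon\|e^{d|x_1|}w\|_{L^2(J\times\R^n)}^2\lesssim\epsilon T.
$$
This is a contradiction when $\epsilon$ is small.
\end{proof}

\subsection{Proof of uniqueness}\

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\partial D$ is a hyperplane $t=\text{const}$, the assertion is uniqueness for the Cauchy problem, because $V\in L^{p_c}+L^\infty$. Otherwise, after a rigid motion of $\R^n$, we have $u=0$ in $I\times\{x_1>0\}$.

Suppose $u\not\equiv0$, and normalize so that $\|u(t)\|_2\leq1$. By continuity there are $C_0\geq1$ and a non-degenerate compact interval $I_0$ in the interior of $I$ such that
$$
\|u(t)\|_{L^2(x_1>-C_0)}\geq e^{-C_0},\quad t\in I_0.
$$
Implicit constants below depend only on $m$, $n$ and $C_0$. Write $V=V_1+V_2$ with $V_2$ bounded and $\|V_1\|_p$ as small as we please. We shall reach a contradiction by showing $\|V_1\|_p^p\gtrsim|I_0|$.

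Let $T_0=K\Lambda^{-3m/2}$. Here $K=K(m,n,C_0)$ is a large constant, and $\Lambda$ is taken large after $V_1$ and $V_2$ have been chosen. We claim that
\begin{equation}\label{Mbound}
M(\lambda,T)^{2p}\lesssim1+\Lambda^{\frac{3m+1}{2}}(T/T_0)^2,\qquad\Lambda\leq\lambda\leq2\Lambda,\ 0<T\leq T_0.
\end{equation}
If $\kappa=0$ or $T\leq\Lambda^{-2m}$, then $M\lesssim1$. Otherwise it suffices to compare the last terms of \eqref{M} and \eqref{Mbound}, which are powers of $T$, at the ends of $[\Lambda^{-2m},T_0]$. At the left end the former is $O(1)$ and the latter is $\sim\Lambda^{(m+1)/2}$. At the right end we need
$$
n+2m-2mp+\frac\kappa2=\frac{3m+1}{2}+(n-1)-\frac{3m+1}{2}p\leq\frac{3m+1}{2},
$$
which is the condition $p\geq\frac{2(n-1)}{3m+1}$.

\noindent\textbf{Step 1. Selection of the weights.}
Fix $t_0\in I_0$, and define for $\lambda\geq0$
$$
H(t)=\cosh\frac{t-t_0}{T_0},\quad F(t,\lambda)=\log\|e^{\lambda x_1}u(t)\|_2,\quad\Gamma(\lambda)=\max_{t\in I}\big(F(t,\lambda)-H(t)\big).
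$$
The function $\Gamma$ is convex and non-increasing, and $-C_0(\lambda+2)\leq\Gamma(\lambda)\leq0$. So its right derivative $\Gamma'$ takes values in $[-3C_0,0]$ when $\lambda\geq1$.

Call a dyadic subinterval $Q$ of $[\Lambda,2\Lambda]$ \emph{flat} if $\Gamma'$ increases by at most $1/|Q|$ between the ends of $Q$. Let $d_0\sim\Lambda^{1/2}$ be the largest number of the form $2^{-j}\Lambda$ with $6C_0d_0^2\leq\Lambda$. At most $3C_0d_0$ dyadic intervals of length $d_0$ are not flat. Hence the family $\mathcal F$ of maximal flat intervals of length at least $d_0$ satisfies
\begin{equation}\label{cover}
\sum_{Q\in\mathcal F}|Q|\geq\Lambda/2.
\end{equation}

Let $y_Q$ be the value of $\Gamma'$ at the center of $Q$. List the members of $\mathcal F$ of a given length $\ell$ as $Q_1,Q_2,\dots$ from left to right. The parent of $Q_{i+2}$ is not flat, and it lies between $Q_i$ and $Q_{i+4}$. Thus $y_{Q_{i+4}}-y_{Q_i}\geq1/(2\ell)$, and
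\begin{equation}\label{overlap}
\sum_{Q\in\mathcal F,\,|Q|=\ell}\langle\ell(x_1-y_Q)\rangle^{-2}\lesssim1,\quad x_1\in\R.
\end{equation}

\noindent\textbf{Step 2. The contribution of one interval.}
Let $Q=[\lambda-d,\lambda+d]\in\mathcal F$, and let the maximum defining $\Gamma(\lambda)$ be attained at $t_Q$. Put
$$
H_Q=H(t_Q),\qquad\beta=-H'(t_Q),\qquad T=T_0H_Q^{-1/2}d_0/|Q|.
$$
Since $H_Q\leq-\Gamma(\lambda)\lesssim\Lambda$, we have $|t_Q-t_0|\lesssim T_0\log\Lambda$. So $J_Q=[t_Q-T,t_Q+T]$ is contained in $I$ for large $\Lambda$. On $J_Q$ we have $H\sim H_Q$ and, by Taylor's formula, $H(t)\leq H_Q-\beta(t-t_Q)+2$. Flatness gives $\Gamma(\lambda\pm d)\leq\Gamma(\lambda)\pm dy_Q+1$. Consequently
$$
F(t,\lambda\pm d)\leq\Gamma(\lambda\pm d)+H(t)\leq F(t_Q,\lambda)\pm dy_Q-\beta(t-t_Q)+3,\quad t\in J_Q.
$$
Thus $w=e^{\lambda x_1+\beta(t-t_Q)-F(t_Q,\lambda)}u$ satisfies $\|w(t_Q)\|_2=1$, and $\|e^{d|x_1-y_Q|}w(t)\|_2\leq2e^3<50$ on $J_Q$.

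To check \eqref{long}, use the first term of the minimum if $H_Q\leq2$. If $H_Q>2$, use the second term, together with $|\beta|\sim H_Q/T_0$ and $H_Q^{1/m-1/2}\leq1$. In both cases the minimum is
$$
\lesssim T_0^{-1/m}|Q|/d_0\lesssim K^{-1/m}\lambda d.
$$
This fixes $K$. Also $T\|V_2\|_\infty\leq\epsilon$ for large $\Lambda$.

We can now apply Lemma \ref{local} with the origin moved to $(t_Q,y_Qe_1)$. As $\|V_1\|_p$ is small, \eqref{cost} forces $M$ to be large, so the last term in \eqref{Mbound} dominates. Since $(T_0/T)^2=H_Q|Q|^2/d_0^2$, we obtain
\begin{equation}\label{one}
\iint_{I\times\R^n}\big\langle|Q|(x_1-y_Q)\big\rangle^{-2}\frac{|V_1|^p}{H(t)}\,dxdt\gtrsim\Lambda^{-\frac{3m+1}{2}}\frac{|Q|^2}{d_0^2}.
\end{equation}

\noindent\textbf{Step 3. Summation.}
Let $\nu(t_0)=\iint_{I\times\R^n}|V_1|^pH^{-1}dxdt$. By \eqref{overlap} and \eqref{one}, the members of $\mathcal F$ of length $\ell$ have total length $\lesssim\nu(t_0)\Lambda^{(3m+1)/2}d_0^2/\ell$. Sum over dyadic $\ell\geq d_0$ and use \eqref{cover}. This gives
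$$
\nu(t_0)\gtrsim\Lambda^{-3m/2}\sim T_0,\quad t_0\in I_0.
$$
But $\int_\R\nu(t_0)dt_0=\pi T_0\|V_1\|_p^p$. Hence $\|V_1\|_p^p\gtrsim|I_0|$, which is the desired contradiction.
\end{proof}

\section{$L^p$ Carleman estimates}\label{sec3}

\subsection{Reduction to frequency layers}\

The harmonic analysis is contained in the following lemma, which we prove in the next subsection.

\begin{lemma}\label{layer}
If $0<S\leq2T$ and $g$ has spectrum in $\{|b|\leq1/S\}$, then
$$
\|e^{-ita(D_x)}g\|_{L^q([0,S]\times\R^n)}\lesssim M\|g\|_2.
$$
\end{lemma}

By unitarity, $[0,S]$ may be replaced by any interval of the same length. To pass to Proposition \ref{prop}, we solve forward or backward in time according to the sign of $b$, as in Kenig, Ponce and Vega \cite{KPV}, and we use twice the bisection argument of Christ and Kiselev \cite{CK}.

\begin{proof}[Proof of Proposition \ref{prop}]
We abbreviate $a=a(D_x)$ and $b=b(D_x)$. All operators below may first be composed with the spectral projection to a large ball. This makes their norms finite, and the bounds will not depend on the ball.

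For $y>0$, let $B_y$ be the norm of $U_y(t)=e^{-ita}1_{t|b|\leq y}$ from $L^2$ to $L^q([0,2T]\times\R^n)$. Given $\|g\|_2=1$, we can find $b_0\geq0$ and write $g=g_1+g_2$, where $\|g_1\|_2^2=\|g_2\|_2^2=\frac12$ and the spectra lie in $\{|b|\leq b_0\}$ and $\{|b|\geq b_0\}$ respectively. With $S=\min\{2T,y/b_0\}$,
$$
U_yg=1_{t\leq S}\,e^{-ita}g_1+\big(1_{t\leq S}\,U_yg_2+1_{t>S}\,U_yg_1\big).
$$
For the first term, divide $[0,S]$ into $\lceil y\rceil$ equal intervals and use Lemma \ref{layer}. The other two terms have disjoint supports. Hence $B_y\leq C(1+y)M+2^{1/q-1/2}B_y$, so that $B_y\lesssim(1+y)M$. We integrate against $e^{-y}dy$, and treat negative times in the same way. For $U(t)=e^{-ita-|t||b|}$ this gives
\begin{equation}\label{hom}
\|U(t)g\|_{L^q([-2T,2T]\times\R^n)}\lesssim M\|g\|_2.
\end{equation}

Let $G_-f(t)=\int_{t_-}^tU(t-s)1_{b\leq0}f(s)ds$. Since $U(t)^*=U(-t)$, duality and Minkowski's inequality show that $\sup_J\|G_-f(t)\|_2\lesssim[f]$ and $\|G_-f_2\|_{L^q}\lesssim M\|f_2\|_{L^1_tL^2_x}$. Let $B$ be the norm of $G_-$ from $L^{q'}$ to $L^q$. Given $f\in L^{q'}$, choose $c\in J$ so that $f'=1_{t<c}f$ and $f''=1_{t>c}f$ have equal norms. Then
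$$
G_-f=\big(1_{t<c}\,G_-f'+1_{t>c}\,G_-f''\big)+1_{t>c}\,U(t-c)(G_-f')(c).
$$
Thus $B\leq2^{1/q-1/q'}B+CM^2$ by \eqref{hom}, and $B\lesssim M^2$. The same bounds hold for $G_+f(t)=\int_t^{t_+}U(t-s)1_{b>0}f(s)ds$.

Put $G=i(G_+-G_-)$. Then $L_{\lambda,\beta}Gf=f$, and $Gf\in C(J;L^2)$ by density. After a Fourier transform in $x$, the equation $L_{\lambda,\beta}w=f$ is an ordinary differential equation, from which
$$
w(t)=U(t-t_-)1_{b\leq0}w(t_-)+U(t-t_+)1_{b>0}w(t_+)+Gf(t).
$$
This proves \eqref{short}.
\end{proof}

\subsection{Estimates on the layers}\

Put $\theta=\frac12-\frac1q=\frac1{2p}$. We use the Stein--Tomas theorem \cite[Chapter IX]{St} in the following form. If $g\in L^2(\R^l)$ has spectrum in a spherical shell of radius $\sim1$ and thickness $\varepsilon\lesssim1$, then
\begin{equation}\label{ST}
\|g\|_q\lesssim\varepsilon^{\frac12\min\{1,(l+1)\theta\}}\|g\|_2.
\end{equation}
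For $l=1$ this is Bernstein's inequality.

\begin{proof}[Proof of Lemma \ref{layer}]
\noindent\textbf{Step 1. High frequencies.}
Take $\lambda=1$ first. As $R\to\infty$, the polynomials $R^{-2m}a(R\xi)$ converge to $|\xi|^{2m}$, whose Hessian is non-degenerate for $\xi\neq0$. By stationary phase, a smooth dyadic piece of $e^{-ita}$ at a large frequency $R$ has kernel $O(R^n(1+|t|R^{2m})^{-n/2})$. Since $m\geq2$, the sum over dyadic $R$ is $O(|t|^{-n/2m})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality then give, for some $R_0=R_0(m,n)$,
$$
\|e^{-ita}g\|_{L^{q_c}(\R^{1+n})}\lesssim\|g\|_2\quad\text{if $g$ has spectrum in }\{|\xi|\geq R_0\lambda\}.
$$
By scaling this holds for every $\lambda$. Interpolation with the $L^2([0,2]\times\R^n)$ bound settles this part of $g$. If $n=1$, van der Corput's lemma gives the same kernel bound with no frequency cut-off, as in \cite{HHZ}, and the lemma follows. So let $n\geq2$. Then $p\leq\frac{n+1}2$, that is, $(n+1)\theta\geq1$.

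\noindent\textbf{Step 2. Low frequencies.}
Rescaling to $\lambda=1$ replaces $S$ by $\lambda^{2m}S$ and produces the factor $\lambda^{n/2-(n+2m)/q}=\lambda^{\theta(n+2m-2mp)}\leq1$. So it suffices to prove, for $\lambda=1$ and all $S>0$, that
\begin{equation}\label{low}
\|e^{-ita}g\|_{L^q([0,S]\times\R^n)}\lesssim\max\{1,S\}^{\theta\kappa/m}\|g\|_2
\end{equation}
when $g$ has spectrum in $\{|\xi|\leq R_0,\ |b|\leq1/S\}$. For $S\leq4^m$ this follows from Bernstein's inequality.

Let $S>4^m$. We split $g$ into pieces $g_\delta$ according to the size of $Z$. The piece with $|Z|>\frac14$ is labeled by $\delta=1$, and the piece with $|Z|\leq S^{-1/m}$ by $\delta=S^{-1/m}$. The rest is divided into pieces with $\delta/2<|Z|\leq\delta$, where $\delta=2^jS^{-1/m}<1$. Choose a Schwartz function $\eta$ with $|\eta|\geq1$ on $[0,1]$ and $\supp\hat\eta\subset[-1,1]$. Let $v=\eta(t/S)e^{-ita}g_\delta$, and let $\tilde v(\tau)$ be its Fourier transform in time.

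The function $\tilde v(\tau)$ vanishes unless $|\tau|\lesssim\delta^m$, and it has spectrum in $\{|Z^m+\tau+i\beta|\leq2/S\}$. By Lemma \ref{roots}, the values of $Z$ on its spectrum lie in $m$ discs of radius $O(\varepsilon)$, where $\varepsilon=\delta^{1-m}/S$. We estimate the part belonging to one disc.

If $\delta=1$, we use the identity $\re Z+2R_0\im Z=|\xi+2R_0e_1|^2-1-4R_0^2$. It shows that the spectrum lies in a shell in $\R^n$ of radius $\sim1$ and thickness $O(\varepsilon)$. So \eqref{ST} gives $\|\tilde v(\tau)\|_q\lesssim\varepsilon^\gamma\|\tilde v(\tau)\|_2$ with $\gamma=\frac12$.

If $\delta<1$, then $\xi_1$ lies in an interval of length $O(\varepsilon)$, and $\xi'$ lies in a shell in $\R^{n-1}$ of radius $\sim1$ and thickness $O(\varepsilon)$. (This is the geometry used for the stationary operator in \cite{JKL}.) Bernstein's inequality in $x_1$ and \eqref{ST} in $x'$ give the same bound with
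$$
\gamma=\theta+\tfrac12\min\{1,n\theta\}>\tfrac12.
$$

In both cases, Bernstein's inequality in $t$, Plancherel's theorem and Minkowski's inequality yield
$$
\|v\|_{L^q}\lesssim\delta^{m\theta}\|\tilde v\|_{L^2_\tau L^q_x}\lesssim\delta^{m\theta}\varepsilon^\gamma S^{1/2}\|g\|_2=(S\delta^m)^{\frac12-\gamma}\,\delta^{\gamma-\frac mq}\|g\|_2.
$$
For $\delta=1$ the factor equals $1$. For $\delta<1$ we have
$$
\frac mq-\gamma=\theta\Big(m(p-1)-1-\min\Big\{p,\frac n2\Big\}\Big)\leq\theta\kappa.
$$
Indeed, this is clear if $p\leq\frac n2$, and otherwise $p=p_c$ and the left hand side is $-\theta$. Thus $\delta^{\gamma-m/q}\leq S^{\theta\kappa/m}$. The factors $(S\delta^m)^{1/2-\gamma}$ form a convergent geometric series, and \eqref{low} follows.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm3}]
If $n\leq\frac{4m}{m-1}$, then $p=p_c$, $q=q_c$, $\kappa=0$ and $M\sim1$. By rotation and continuity we may take the weight to be $e^{\lambda x_1+\beta t}$ with $\lambda>0$. Since \eqref{carl} is scaling invariant, we may also assume that $\lambda\geq1$ and that $u$ is supported in $|t|<1$. Now apply \eqref{short}.
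\end{proof}

\subsection{Failure in high dimensions}\label{profile}\

Let $n\geq3$. We build a profile that will be used again in section \ref{sec4}. With $\nu=\frac{n-3}2$, put
$$
H^+(y)=y^{-\nu}H^{(1)}_\nu(y),\quad H^-(y)=y^{-\nu}H_\nu^{(2)}(y),\quad\mathcal J=H^++H^-=2y^{-\nu}J_\nu(y).
$$
We recall some standard facts \cite{Wa}. The functions $H^\pm(\rho r)$ solve $-\Delta_{x'}H=\rho^2H$ for $r>0$. The function $\mathcal J$ is even and entire, its zeros are simple, and none of them lies in $[0,2.3]$. For $\re y\geq\frac14$,
\begin{equation}\label{hankel}
H^\pm(y)=y^{1-n/2}e^{\pm iy}\big(c_\pm+O(|y|^{-1})\big),\qquad c_\pm\neq0,
\end{equation}
and this expansion may be differentiated.

Let $\omega=e^{2\pi i/m}$, and fix $\zeta\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\frac12\leq\re\mu\leq2$ and $|z|\leq\frac1{100}$, define
$$
\rho_j=\mu\sqrt{1+\omega^jz/\mu^2},\qquad Y(\mu,z,r)=\mathcal J(\rho_0r)-\zeta(r)\sum_{j=0}^{m-1}\omega^jH^-(\rho_jr).
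$$
Then $Y$ is smooth in $x'$, and
\begin{equation}\label{outer}
Y=H^+(\rho_0r)-\sum_{j=1}^{m-1}\omega^jH^-(\rho_jr),\quad r\geq2.
\end{equation}
For $r>0$, the operator $-\Delta_x$ multiplies $e^{\mu x_1}H^\pm(\rho_jr)$ by $\omega^jz$. Moreover $\sum_j\omega^jF(\omega^jz)$ is divisible by $z^{m-1}$ for every holomorphic $F$. Hence
\begin{equation}\label{source}
\big(z^m-(-\Delta_x)^m\big)(e^{\mu x_1}Y)=z^{m-1}e^{\mu x_1}\Phi(\mu,z,r),
\end{equation}
where $\Phi$ is holomorphic in $(\mu,z)$, is supported in $1\leq r\leq2$, and has all derivatives $O(e^{3|\im\mu|})$.

Fix a large positive multiple $z_0$ of $e^{i\pi\lfloor m/2\rfloor/m}$. Then $z_0^m$ is real, $\im z_0\geq2$, and $\im(z_0-\omega^jz_0)\geq4$ for $0<j<m$. For small $\delta>0$ and small $\varepsilon\in\R^3$, let
\begin{equation}\label{param}
z=2\delta z_0(1+\varepsilon_1),\qquad\mu=1+\varepsilon_3+i\delta(1-\im z_0+\varepsilon_2).
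\end{equation}
Since $\rho_j=\mu+\omega^jz/(2\mu)+O(\delta^2)$, we have
\begin{equation}\label{imag}
\im\rho_0=\delta\big(1+O(|\varepsilon|+\delta)\big),\qquad\im\rho_j\leq-2\delta\quad(0<j<m).
\end{equation}
So every term of \eqref{outer} decays exponentially in $r$, and the first decays most slowly.

\begin{proof}[Proof of necessity in Theorem \ref{thm3}]
We may assume $n\geq3$. Take $0\leq\phi\in C_c^\infty(\R^2)$ with integral $1$ and support close to $0$. With \eqref{param} and $\varepsilon_3=0$, put
$$
v(t,x)=\iint e^{-iz^mt+ix_1\im\mu}\,Y(\mu,z,r)\,\phi(\varepsilon_1,\varepsilon_2)\,d\varepsilon_1d\varepsilon_2.
$$
This is a Schwartz function, so \eqref{carl} implies $\|v\|_{q_c}\leq C\|e^{-x_1}L(e^{x_1}v)\|_{q_c'}$. For small $c>0$ we have $|v|\gtrsim1$ on $\{|t|\leq c\delta^{-m},\ |x_1|\leq c\delta^{-1},\ r\leq1\}$. By \eqref{source} and integration by parts,
$$
|e^{-x_1}L(e^{x_1}v)|\lesssim\delta^{m-1}(1+\delta^m|t|+\delta|x_1|)^{-3}\,1_{r\leq2}.
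$$
Hence $\delta^{-(m+1)/q_c}\lesssim\delta^{m-1-(m+1)/q_c'}$. Letting $\delta\to0$ gives $(m-1)p_c\leq m+1$, which is $n\leq\frac{4m}{m-1}$.
\end{proof}

\section{Constructions for Theorem \ref{thm2}}\label{sec4}

Until subsection \ref{super} we assume $1\leq p<\frac{2(n-1)}{3m+1}$, so that $n\geq5$, and $t$ ranges over $[0,1]$.

The solution has two parts. The first is a chain of waves built from $Y$, which live near the $x_1$-axis and accumulate at the origin. These waves have to be cut off in $r$. The second part consists of beams of much higher frequency and much smaller amplitude. They hide the cut-off errors and escape to infinity inside $\{x_1>0\}$.

Gluing waves with increasing decay rates, and correcting the error where they interfere, are classical devices of Pli\'{s} and Cohen; see \cite[Section 13.6]{Hor}. Beams running along the boundary were used by Alinhac and Baouendi \cite{AB}. Potentials concentrated on very small sets occur in the elliptic examples of \cite{KN,KT,IJ}.

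\subsection{Correction near the zero set}\

For $\xi\in\C^n$ let $\mathcal Q(\xi)=\Delta_y^m|\xi\cdot y|^{2m}$. This is a positive multiple of the mean of $|\xi\cdot y|^{2m}$ over the real unit sphere, so $\mathcal Q(\xi)\sim|\xi|^{2m}$.

\begin{lemma}\label{zero}
Let $v$ and $\Lambda>0$ be smooth, let $f=Lv$, and suppose $(v,\nabla_xv)\neq0$ on $\supp f$. Define the smooth functions
$$
\varphi=\frac{(-1)^mf\,v^{m-1}\bar v^m}{\mathcal Q(\nabla_xv)+\Lambda^{2m}|v|^{2m}}\quad(\varphi=0\text{ off }\supp f),\qquad u=ve^\varphi.
$$
Suppose that at a point of $\supp f$, for some $A,\eta>0$ and $\Theta\geq2$,
$$
|v|+\Lambda^{-1}|\nabla_xv|\geq A/\Theta,\qquad|\partial v|\leq\Theta A,\quad|\partial\Lambda|\leq\Theta\Lambda,\quad|\partial f|\leq\eta\Lambda^{2m}A,
$$
where $\partial$ runs over the operators $\Lambda^{-2mj-|\alpha|}\partial_t^j\partial_x^\alpha$ with $j\leq1$ and $|\alpha|\leq2m+1$. Then at that point, with $C_1=C_1(m,n)$,
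$$
|\varphi|\leq\Theta^{C_1}\eta,\qquad|Lu|\leq\Theta^{C_1}\eta\exp(\Theta^{C_1}\eta)\,\Lambda^{2m}|u|.
$$
\end{lemma}

\begin{proof}
By scaling we may assume $A=\Lambda=1$ at the point. The denominator $\mathcal D$ of $\varphi$ is then $\gtrsim\Theta^{-2m}$. We have
$$
u=v+c\,v^m\bar v^m,\qquad c=(-1)^m\frac f{\mathcal D}\,\frac{e^\varphi-1}{\varphi}.
$$
By Leibniz's rule, $L(c\,v^m\bar v^m)$ equals $-(-1)^mc\,\mathcal Q(\nabla_xv)$ plus terms with an undifferentiated factor $v$ or $\bar v$. The same factor appears in
$$
f-(-1)^mc\,\mathcal Q(\nabla_xv)=\frac f{\mathcal D}\Big(|v|^{2m}-\mathcal Q(\nabla_xv)\,\frac{e^\varphi-1-\varphi}{\varphi^2}\,\varphi\Big).
$$
Every term also contains $f$ or one of its derivatives. The bounds follow, since $|v|\leq e^{|\varphi|}|u|$.
\end{proof}

\subsection{Waves along the axis}\

Let $N\geq5$ be an integer, to be chosen at the end. Implicit constants may depend on $N$. For $k\geq1$ put
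$$
\lambda_k=k^{2N},\quad\gamma_k=k^{3/2}\lambda_k,\quad\sigma_k=k^{N+2},\quad R_k=k^{-N-1},\quad\delta_k=\sigma_k/\lambda_k,\quad z_k=2\delta_kz_0.
$$
Thus $\sigma_kR_k=k$ and $\gamma_k^{1/2}R_k=k^{-1/4}$. In each sequence the ratio of consecutive terms tends to $1$, and we often drop the index in estimates. Fix $\chi\in C_c^\infty((-0.7,0.7);[0,1])$ equal to $1$ on $[-0.6,0.6]$.

Choose real quadratic polynomials $\psi_k$ with
$$
\psi_k'(x_1)=\lambda_k-\gamma_k(x_1-1/k),\qquad\psi_{k-1}(1/k)=\psi_k(1/k),
$$
and let $\Psi_k(x_1)=\psi_k(x_1)+i\sigma_k(1-\im z_0)x_1$. For $|1/x_1-k|<2$ and $k\to\infty$,
\begin{equation}\label{slopes}
\psi_k'=\lambda_k\big(1+O(k^{-1/2})\big),\qquad\psi_{k-1}'-\psi_k'=(1+o(1))k^{-1/2}\lambda_k.
\end{equation}
In this slab, for $k\geq k_0$ with $k_0$ large, define
$$
W_k(x)=\frac1{\sqrt{2\pi}}\int_\R Y\Big(\frac{\Psi_k'(x_1)+i\gamma_k^{1/2}y}{\lambda_k},z_k,\lambda_kr\Big)e^{-y^2/2}dy,\qquad U_k=e^{-i\lambda_k^{2m}z_k^mt+\Psi_k(x_1)}W_k.
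$$
Completing the square shows that $e^{\Psi_k}W_k$ is a constant multiple of
$$
\int\exp\Big(\lambda\mu x_1+\frac{(\lambda\mu-\Psi_k'(0))^2}{2\gamma}\Big)Y(\mu,z_k,\lambda r)\,d\mu,
$$
taken over a vertical line. By Cauchy's theorem the line can be chosen independent of $x_1$. We apply \eqref{source} under the integral and move the line back. It follows that $LU_k$ is supported in $\lambda_kr\leq2$, and
\begin{equation}\label{LU}
|\partial_t^j\partial_x^\alpha LU_k|\lesssim\delta^{m-1}\lambda^{2m+2mj+|\alpha|}e^{\psi_k}.
\end{equation}

Let $P_k(x)=\langle\lambda r\rangle^{1-n/2}e^{-\lambda r\im\rho_0}$, where $\rho_0$ is evaluated at $\mu=\Psi_k'(x_1)/\lambda_k$ and $z=z_k$.

\begin{lemma}\label{wave}
For large $k$ and $r\leq6R_k$ we have $P_k=e^{-kr/R_k+o(k)}$, and
$$
|\partial_x^\alpha W_k|\lesssim\lambda^{|\alpha|}P_k,\qquad\partial_1W_k=o(\sigma)P_k,\qquad|W_k|+\lambda^{-1}|\partial_rW_k|\sim P_k.
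$$
If moreover $\lambda r\leq2.2$ or $r\geq R_k/2$, then $|W_k|\sim P_k$.
\end{lemma}

\begin{proof}
At $y=0$ the parameters have the form \eqref{param}, with $\varepsilon_1=\varepsilon_2=0$ and $\varepsilon_3=O(k^{-1/2})$. So the first assertion follows from \eqref{imag}. As $y$ varies, each $\lambda r\rho_j$ changes by $O(k^{-1/4}|y|)$. By \eqref{hankel} and \eqref{outer}, the factor $Y$ in the integral is $O(P_ke^{|y|})$, and each derivative in $\mu$ costs $O(\langle\lambda r\rangle)$. Thus $\partial_1$ costs $O(\gamma R_k)=o(\sigma)$, and the upper bounds follow. Also $W_k$ and $\lambda^{-1}\partial_rW_k$ differ by $o(P_k)$ from the values of $Y$ and of its radial derivative $Y'$ at $y=0$.

For bounded $\lambda r$ we have $Y\to\mathcal J$ in $C^1$, and we use the facts about the zeros of $\mathcal J$. For large $\lambda r$, the $H^-$ terms of \eqref{outer} contribute $(o(1)+O(1/\lambda r))P_k$ to $Y-iY'$, because $\rho_j\to1$, while the $H^+$ term contributes a quantity of size $P_k$. Finally, if $r\geq R_k/2$, the $H^-$ terms are themselves $o(P_k)$ by \eqref{imag}.
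\end{proof}

Put $\chi_k=\chi(1/x_1-k-\frac12)$. Let $g$ be a smooth positive function on $(0,1]$ that equals $\sum_k\chi_ke^{\psi_k}$ near $0$. By \eqref{slopes}, for large $k$ and $|1/x_1-k-\frac12|\leq0.7$,
\begin{equation}\label{g}
|g^{(j)}|\lesssim\lambda^jg,\qquad g\lesssim e^{-k^2},\qquad e^{\psi_k}\leq e^{-k^2}g\ \text{ on }\supp(1-\chi_k).
\end{equation}

\subsection{Escaping beams}\

For $\vartheta\in\mathbb S^{n-1}$ with $\vartheta_1>0$ and for $s>0$, put
$$
x=he_1+s\vartheta,\qquad h=\vartheta_1^{1/(4N)}.
$$
For fixed $r>0$, the quantity $x_1=h+r\vartheta_1(1-\vartheta_1^2)^{-1/2}$ increases from $0$ to $\infty$ with $\vartheta_1$. So $(s,\vartheta)$ are coordinates on $\{x_1>0\}\setminus(0,1]e_1$, with Jacobian
$$
\Omega=s^{n-2}\big(s+(1-\vartheta_1^2)\,dh/d\vartheta_1\big).
$$
On the omitted segment we set $s=0$ and $h=x_1$. The phase $S=s+h^{4N+1}/(4N+1)$ satisfies $dS=\vartheta\cdot dx$. Hence $\nabla S=\vartheta$ and $\Delta S=\partial_s\log\Omega$. With $K=K_k=(2+(-1)^k)k^{30N}$, let
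\begin{align*}
\mathcal P_1&=e^{-iKS}(-\Delta-K^2)e^{iKS}=-2iK\Omega^{-1/2}\partial_s\Omega^{1/2}-\Delta,\\
\mathcal P&=e^{-iKS}\big((-\Delta)^m-K^{2m}\big)e^{iKS}=(K^2+\mathcal P_1)^m-K^{2m}.
\end{align*}

The $k$-th beam, for $k\geq1$, is built in the region $|1/h-k|<1$, $s\geq R_k/2$. There we write $f=\cO(F)$ if, for every $l$, any $l$ derivatives of $f$ along $s\partial_s$ and the rotation fields of the sphere are $O(k^{6Nl}F)$. For instance $g(h)=\cO(g(h))$ and $\Omega^{\pm1/2}=\cO(\Omega^{\pm1/2})$. Inverting the differential of the coordinate map gives
$$
\nabla_x=\vartheta\,\partial_s+s^{-1}\cO(1)\nabla_\vartheta+s^{-1}\cO(1)\partial_s.
$$
Since $s^{-1}\lesssim k^{2N}\langle s\rangle^{-1}$, we obtain the mapping properties
\begin{equation}\label{maps}
\nabla_x:\cO(F)\to\cO(k^{8N}s^{-1}F),\qquad\mathcal P:\cO(F)\to\cO(K^{2m}\langle s\rangle^{-1}F).
\end{equation}

Let $A_0=\Omega^{-1/2}e^{-3/h}g(h)$. We solve the transport equations from infinity:
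$$
a_0=\chi(1/h-k)A_0,\qquad a_{j+1}=\frac{\Omega^{-1/2}}{2iK}\int_s^\infty\Omega^{1/2}\Delta a_j\,ds'.
$$
By induction $a_j=\cO((k^{14N}s)^{-j}A_0)$, and $a=a_0+\dots+a_{j_0}$ satisfies $\mathcal P_1a=-\Delta a_{j_0}$.

This amplitude is not square integrable, so we damp it far away. Take a smooth $\varrho>0$ with $\varrho(y)=1$ for $y\leq1$ and $\varrho(y)=1/y$ for $y\geq2$. Put $\varrho_k=\varrho(s/K^{4m})$, $A_B=\varrho_kA_0$, and
$$
b_k=\sum_{l=0}^{l_0}\frac{(-it\mathcal P)^l}{l!}(\varrho_ka),\qquad B_k=e^{i(KS-K^{2m}t)}b_k.
$$
Then
$$
e^{-i(KS-K^{2m}t)}LB_k=(i\partial_t-\mathcal P)b_k=-\frac{(-it)^{l_0}}{l_0!}\mathcal P^{l_0+1}(\varrho_ka).
$$
For $s\geq K^{4m}$, each factor $\mathcal P$ gains $s^{-1/2}$ by \eqref{maps}. For $s\leq K^{4m}$ we have $\varrho_k=1$, and $\mathcal P$ contains the factor $\mathcal P_1$. So $\mathcal P^la$, for $1\leq l\leq l_0+1$, gains any prescribed power of $k\langle s\rangle$ if $j_0$ is large. Given an integer $N_0$, we take $l_0=2N_0$ and then $j_0$ large, and obtain
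\begin{equation}\label{beam}
b_k=\chi(1/h-k)A_B+\cO\big(k^{-12N}\langle s\rangle^{-1/4}A_B\big),\qquad(i\partial_t-\mathcal P)b_k=\cO\big((k+s)^{-N_0}A_B\big).
\end{equation}
The $t$-derivatives of the error terms obey the same bounds. The beam $B_k$ is supported in $|1/h-k|<0.7$.

\subsection{Gluing}\

Define the locally finite sum
$$
v=\sum_{k\geq k_0}\chi_k\big(1-\zeta(r/R_k-3)\big)U_k+\sum_{k\geq1}\zeta(s/R_k)B_k,\qquad x_1>0,
$$
and let $f=Lv$. To each point we attach the integer $k$ nearest to $1/h$. We first consider points where $k+s$ is large, and $o(1)$ refers to $k+s\to\infty$. The remaining points lie in a compact subset of $\{x_1>0\}$. There are four regions:
\begin{gather*}
\text{(I) }s\leq2.1/\lambda_k,\qquad\text{(II) }2.1/\lambda_k<s<0.9R_k,\\
\text{(III) }0.9R_k\leq s\leq5.1R_k,\qquad\text{(IV) }s>5.1R_k.
\end{gather*}

In (I)--(III) we have $r=(1+o(1))s$ and $x_1-h=O(\lambda^{-2})$, so $g(h)\sim g(x_1)$. There we call the wave $U_j$ \emph{present} if $|1/x_1-j-\frac12|\leq0.7$, and we let $A_U$ be the sum of $e^{\psi_j}P_j$ over the waves present. In (III) and (IV) we call the beam $B_j$ present if $|1/h-j|\leq0.7$. No other terms contribute to $v$. At most two waves and at most two beams are present. Two waves are present only if $|1/x_1-k|\leq0.2$, and then at most one beam is.

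Let $A=A_U$ in (I) and (II), $A=A_U+A_B$ in (III), and $A=A_B$ in (IV). Every derivative of $v$ is $O(k^CA)$, where the exponent $C$ depends on the order of the derivative but not on $N_0$.

\noindent\textbf{Step 1. The size of $f$.}
In (III) we have $A_U=g\,e^{-ks/R_k+o(k)}$ and $A_B=g\,e^{-3k+o(k)}$. The cut-offs of the beams differ from $1$ only for $s\leq2.1R_k$, and the radial cut-offs of the waves only for $s\geq3.9R_k$. Together with \eqref{g}, this shows that replacing all cut-offs of the present terms in the definition of $v$ by $1$ changes $v$, and each derivative of $v$, by $O(e^{-k/2}A)$ in (I)--(III). Nothing changes in (IV).

Hence $f$ obeys \eqref{LU} in (I), with $A$ in place of $e^{\psi_k}$. In (II)--(IV), by \eqref{beam}, $f$ and its derivatives are $O(k^C(k+s)^{-N_0}A)$, with $C$ as above.

\noindent\textbf{Step 2. The zeros of $v$ are non-degenerate.}
In (I) we claim
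\begin{equation}\label{nd1}
|v|+\lambda^{-1}|\nabla v|\gtrsim k^{-1/2}A.
\end{equation}
By Lemma \ref{wave}, $\sum|U_j|\sim A$, which suffices if one wave is present. If there are two, we also use \eqref{slopes} and
$$
(\partial_1-\Psi_k')v=(\Psi_{k-1}'-\Psi_k')U_{k-1}+o(\sigma)A.
$$

Next we claim that
\begin{equation}\label{nd2}
|v|+|\nabla v|\gtrsim\lambda^{-1}A
\end{equation}
in (III), in (IV), and at those points of (II) which lie in $\supp f$ or where only one wave is present.

At such a point of (II) a single wave dominates, because $f$ comes only from derivatives of the $\chi_j$ and \eqref{g} applies. So \eqref{nd2} follows from Lemma \ref{wave}.

In (III) and (IV), \eqref{beam} gives
\begin{equation}\label{sep}
\sum|B_j|\sim A_B,\qquad\partial_sB_j=iK_jB_j+o(K)A_B.
\end{equation}
Since $|K_j-K_{j+1}|\gtrsim K_j$, this proves \eqref{nd2} in (IV).

In (III) we use the field $X=\partial_h-h^{4N}\partial_s$, taken with $x'/r$ fixed. It satisfies $XS=0$ and $X=\partial_1+O(\lambda^{-2})\nabla$. By Lemma \ref{wave}, \eqref{g}, \eqref{maps} and \eqref{beam}, we have $\sum|U_j|\sim A_U$ and
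$$
\partial_sU_j=O(\lambda)A_U,\qquad XU_j=\Psi_j'U_j+o(\sigma)A_U,\qquad XB_j=\frac{g'(x_1)}{g(x_1)}B_j+O(k^2)A_B.
$$
Suppose $|v|+|\nabla v|\leq\lambda^{-1}A$. We show that all terms present are $o(A)$, which is impossible.

If one wave $U_j$ is present, then $g'/g=\psi_j'$, and
$$
O(A)=(X-\psi_j')v=i\sigma_j(1-\im z_0)U_j+o(\sigma)A.
$$
So $U_j=o(A)$, and \eqref{sep} then shows that the beams are $o(A)$. If two waves are present, there is only one beam, and the bound on $\partial_sv$ gives $A_B\lesssim\lambda A/K$. Therefore
$$
O(A)=(X-\Psi_k')v=(\Psi_{k-1}'-\Psi_k')U_{k-1}+o(\sigma)A.
$$
By \eqref{slopes}, $U_{k-1}=o(A)$, and then $U_k=o(A)$. This proves \eqref{nd2}.

\noindent\textbf{Step 3. The compact part.}
Let $O=\{x_1>(k_1+\frac12)^{-1},\ |x|<k_1\}$, where the integer $k_1$ is so large that Steps 1 and 2 apply outside $O$. At most one wave is present at any point of $\partial O$, so $(v,\nabla v)\neq0$ there. Take $\phi\in C_c^\infty(\R^n)$ positive in $O$ and zero elsewhere, and let $\tilde v=v/\phi$. The smooth map
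$$
[0,1]\times O\to\C^{1+n},\qquad(t,x)\mapsto(\tilde v-x\cdot\nabla\tilde v,\ \nabla\tilde v)
$$
has an image of measure zero. Choose $(c_0,c)$ outside the image, and replace $v$ by $v-\phi(x)(c_0+c\cdot x)$. This changes nothing outside $O$, and now $(v,\nabla v)\neq0$ on the compact set $[0,1]\times\overline O$.

\noindent\textbf{Step 4. The potential.}
Apply Lemma \ref{zero} with $\Lambda=1+x_1^{-2N}$. Note that $\Lambda\sim\lambda_k$ in (I), and $1\leq\Lambda\lesssim\lambda_k$ everywhere because $x_1\geq h$. We obtain $u=ve^\varphi$ with $Lu=Vu$, where $V=Lu/u$ if $u\neq0$ and $V=0$ otherwise.

On $[0,1]\times\overline O$, both $V$ and $\varphi$ are bounded by compactness. In (II)--(IV) we may take $\Theta\sim k^C$ and $\eta\sim k^C(k+s)^{-N_0}$, with $C$ independent of $N_0$. If $N_0$ is large in terms of $m$, $n$ and $N$, then $\varphi$ is bounded there, and
$$
|V|\lesssim(k+s)^{-n-1}\lesssim\langle x\rangle^{-n-1}.
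$$
In (I), by \eqref{nd1}, we may take $\Theta\sim k^{1/2}$ and $\eta\sim\delta_k^{m-1}$. For large $N$, $\varphi$ is again bounded, and
$$
|V|\lesssim k^{C_1/2}\delta_k^{m-1}\lambda_k^{2m}=k^{C_2+(3m+1)N},\qquad C_2=C_1/2+2(m-1).
$$
The part of (I) with index $k$ has volume $O(\lambda_k^{1-n})$. Therefore
$$
\sup_t\|V(t)\|_p^p\lesssim1+\sum_kk^{C_2p-N(2(n-1)-(3m+1)p)}.
$$
Since $C_2$ does not depend on $N$, the series converges when $N$ is large.

Finally, the bounds of Step 2 show that every derivative of $\varphi$ is $O(k^C)$. We have $\Omega\geq s^{n-1}$ and $\varrho_k\lesssim K^{4m}\langle s\rangle^{-1}$. So by \eqref{g}, every derivative of $u$ is $O(e^{-k}\langle x\rangle^{-(n+1)/2})$. As $k\geq1/x_1-1$, the extension of $u$ by zero to $x_1\leq0$ is smooth, and all its derivatives are bounded and belong to $C(I;L^2)$. This proves Theorem \ref{thm2} for $p<\frac{2(n-1)}{3m+1}$.

\subsection{Supercritical potentials}\label{super}\

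It remains to treat $1\leq p<p_c$, where a self-similar example suffices. For $t>0$ let $u=tU(y)$ with $y=t^{-1/2m}x$. Then $Lu=(\mathcal LU)(y)$, where
$$
\mathcal L=i\Big(1-\frac{y\cdot\nabla}{2m}\Big)-(-\Delta)^m.
$$
Let $\tau=\frac{2m}{2m-1}$ and $\phi=c|y|^\tau$, where $(c\tau)^{2m-1}=\frac1{2m}$. For $y\neq0$, a direct computation gives
$$
e^{-i\phi}\mathcal L(e^{i\phi}|y|^{-s})=\sum_{j=0}^{2m-1}c_j(s)|y|^{-s-j\tau},\qquad c_0(s)=i\Big(1+\frac n2-\frac s\tau\Big).
$$
The only zero of $c_0$ is $s_0=\tau(1+\frac n2)>\frac n2$. So we can choose $d_1,\dots,d_n$ recursively such that
$$
U=e^{i\phi}|y|^{-s_0}\Big(1+\sum_{j=1}^nd_j|y|^{-j\tau}\Big)
$$
satisfies $|\mathcal LU|\lesssim|y|^{-n-1}|U|$ for large $|y|$. By extending a logarithm of $U$, we extend $U$ from there to a smooth function on $\R^n$ without zeros.

Put $V=t^{-1}(\mathcal LU/U)(y)$ for $t>0$, and $u=V=0$ for $t\leq0$. On bounded time intervals $u$ and $Vu$ are bounded, and $u$ is continuous in $L^2$. So $u$ is a non-trivial solution that vanishes in a half-space. Moreover $\|V(t)\|_p^p=Ct^{n/2m-p}$, which is integrable at $t=0$ when $p<p_c$. A translation in time completes the proof of Theorem \ref{thm2}.\qed

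\begin{thebibliography}{99}

\bibitem{AB} S. Alinhac and M. S. Baouendi, A non uniqueness result for operators of principal type, \emph{Math. Z.} 220 (1995), 561--568.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, \emph{J. Funct. Anal.} 179 (2001), 409--425.

\bibitem{Hor} L. H\"{o}rmander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem{H} T. Huang, Unique continuation through hyperplane for higher order parabolic and Schr\"{o}dinger equations, arXiv:1707.08548.

\bibitem{HHZ} T. Huang, S. Huang and Q. Zheng, Unique continuation properties for one dimensional higher order Schr\"{o}dinger equations, arXiv:1911.12010.

\bibitem{IJ} A. D. Ionescu and D. Jerison, On the absence of positive eigenvalues of Schr\"{o}dinger operators with rough potentials, \emph{Geom. Funct. Anal.} 13 (2003), 1029--1081.

\bibitem{IK} A. D. Ionescu and C. E. Kenig, $L^p$ Carleman inequalities and uniqueness of solutions of nonlinear Schr\"{o}dinger equations, \emph{Acta Math.} 193 (2004), 193--239.

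\bibitem{JKL} E. Jeong, Y. Kwon and S. Lee, Carleman inequalities and unique continuation for the polyharmonic operators, arXiv:2205.05338.

\bibitem{KN} C. E. Kenig and N. Nadirashvili, A counterexample in unique continuation, \emph{Math. Res. Lett.} 7 (2000), 625--630.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, On unique continuation for nonlinear Schr\"{o}dinger equations, \emph{Comm. Pure Appl. Math.} 56 (2003), 1247--1262.

\bibitem{KS} C. E. Kenig and C. D. Sogge, A note on unique continuation for Schr\"{o}dinger's operator, \emph{Proc. Amer. Math. Soc.} 103 (1988), 543--546.

\bibitem{KT} H. Koch and D. Tataru, Sharp counterexamples in unique continuation for second order elliptic equations, \emph{J. Reine Angew. Math.} 542 (2002), 133--146.

\bibitem{LS} S. Lee and I. Seo, A note on unique continuation for the Schr\"{o}dinger equation, \emph{J. Math. Anal. Appl.} 389 (2012), 461--468.

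\bibitem{Seo} I. Seo, Global unique continuation from a half space for the Schr\"{o}dinger equation, arXiv:1210.5420.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{W} T. H. Wolff, A property of measures in $\R^N$ and an application to unique continuation, \emph{Geom. Funct. Anal.} 2 (1992), 225--284.

\end{thebibliography}

\end{document}
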